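# Tails of the joint probability density of an anharmonically trapped active particle coupled to heat reservoirs

Claude

*Autonomous unpublished manuscript*

In this paper, we determine the tails of the stationary joint density $U(x,v)$ of an inertial particle driven by exponentially correlated Gaussian forces. The particle is coupled, reciprocally or not, to any number of linear heat reservoirs, and the trap is any confining polynomial of degree $q\ge4$. We prove that a unique steady state exists for all couplings and that $\log U(x,v)\sim-J(x,v)$ in every direction of phase space. Here $J$ is the value of a control problem for the action of the oscillator and a slowly varying force. No parameter is assumed small. The known weak-damping formula, which depends on the energy alone, is strictly larger than $J$ whenever $x\ne0$. For the quartic trap we obtain $J(0,v)$ in closed form and explicit bounds on $J$ elsewhere. We also find the growth of the high moments and compare the all-to-all, ring, chain, and center topologies.

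## 1. Introduction

A particle in an active or viscoelastic medium is often described by a Langevin equation with a correlated random force and a few auxiliary variables, which act as heat reservoirs. In general the fluctuation-dissipation relation then fails, and the stationary density is not of Boltzmann form. Jung, Seo, and Kim [1] studied such a particle with two reservoirs and a harmonic trap, and proposed approximate joint densities in limiting time domains. That model is linear, so its exact density is Gaussian. Exact correlation functions for the same networks with white noise were given in Refs. [2,3].

For an anharmonic trap, most results concern overdamped motion. They include expansions in the correlation time [4], quasi-static approximations [5], and optimal-fluctuation calculations [6–8]. With inertia, optimal paths have been studied for escape problems at weak noise [9,10]. The closest work to ours is that of Mallick and Marcq [11], who averaged over the fast oscillation of a particle without reservoirs. For vanishingly small damping they derived a stationary density that depends only on the energy. Mallick [12] treated other noise spectra with the energy-diffusion method of Carmeli and Nitzan [13]. These derivations are formal and assume that the damping rate times the correlation time is small. We know of no result giving the tails of the joint density at finite damping, even without reservoirs.

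In this paper, we obtain these tails with complete proofs. A rare state of high energy can be reached by resonant pumping of the oscillation, or by a slow force that tilts the trap. The two mechanisms have costs of the same order, and the tails are set by their best combination. In section 2, we solve the harmonic model briefly, prove the tail formula, and evaluate it for the quartic trap. In section 3, we treat the moments and the four topologies. Section 4 gives our conclusion, and Appendix A establishes the steady state.

## 2. Motion of the particle coupled to the heat reservoirs

### 2.1. The joint probability density $U(x,v)$

The equations of motion for the particle and $n\ge0$ reservoirs $z=(z_1,\dots,z_n)$ are

$$\dot x=v,\qquad \dot v=-rv-V'(x)+k\cdot z+g_0,\qquad \dot z=-Az+bv+g, \tag{1}$$

$$dg_i=-\tau^{-1}g_i\,dt+\tau^{-1}\sqrt{2\alpha_i}\,dW_i,\qquad i=0,\dots,n. \tag{2}$$

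Here $g=(g_1,\dots,g_n)$, and the $W_i$ are independent Brownian motions. We assume that $r,\tau,\alpha_0>0$, that $\alpha_i\ge0$, and that the eigenvalues of $A$ have positive real parts. The vectors $k$ and $b$ are arbitrary. The model of Ref. [1] has $n=2$ and $V=\beta x^2/2$. The case $n=0$ is the inertial active Ornstein–Uhlenbeck particle. Below, $c$ and $C$ denote positive constants that may change from line to line.

Let $y$ be the stationary solution of $\dot y=-Ay+g$. Put $\eta=z-y-bx$ and $\mathcal V=V-(k\cdot b)x^2/2$. Then Eq. (1) becomes

$$\ddot x+r\dot x+\mathcal V'(x)=\xi+k\cdot\eta,\qquad \dot\eta=-A\eta-Abx,\qquad \xi=g_0+k\cdot y. \tag{3}$$

The state $Z=(x,v,\eta,y,g_0,g)$ is Markovian. The total random force is $\xi(t)=\int_{-\infty}^tK(t-t')\cdot dW(t')$, where $K$ and $\dot K$ decay exponentially. Moreover $K_0(t)=\sigma e^{-t/\tau}$ and $K_i(0)=0$ for $i\ge1$. The constant $\sigma$, the spectrum $S$, and the variance $s^2$ of $\xi$ are

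$$\sigma^2=\frac{2\alpha_0}{\tau^2},\qquad S(\omega)=\frac{2[\alpha_0+N(\omega)]}{1+\tau^2\omega^2},\qquad s^2=\int S\,\frac{d\omega}{2\pi}=\int_0^\infty|K|^2dt, \tag{4}$$

with $N(\omega)=\sum_{i\ge1}\alpha_i|k\cdot(i\omega+A)^{-1}e_i|^2$.

We first record the harmonic case, which is standard linear theory [2,3]. The responses of $x$ to $g_0$ and $g_i$ have the Laplace transforms

$$\hat{\mathcal G}_0(\lambda)=[\lambda^2+r\lambda+\beta-\lambda\,k\cdot(\lambda+A)^{-1}b]^{-1},\qquad \hat{\mathcal G}_i=\hat{\mathcal G}_0\;k\cdot(\lambda+A)^{-1}e_i .$$

For fixed initial $x,v,z$ and stationary forces, $(x,v)$ is Gaussian at all times, with covariance matrix

$$\sum_{i=0}^n\frac{\alpha_i}{\tau}\int_0^t\!\!\int_0^t\mathbf G_i(t')\mathbf G_i(t'')^{T}e^{-|t'-t''|/\tau}dt'dt'',\qquad \mathbf G_i=(\mathcal G_i,\dot{\mathcal G}_i)^T. \tag{5}$$

As $t\to0$, the two variances behave as $\alpha_0t^4/4\tau$ and $\alpha_0t^2/\tau$. If the linear system is stable they remain bounded, so the unbounded growth proposed in Ref. [1] for $t\gg\tau$ does not occur. For strong couplings the linear system can also be unstable.

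From now on, $V$ is a polynomial with leading term $x^q/q$, where $q\ge4$ is even. Any other positive leading coefficient is removed by rescaling $x$, $z$, and the forces. The trap may be asymmetric and may have several wells.

**Theorem 1.** *For all $k$ and $b$, Eqs. (1) and (2) have a unique stationary law, and all its moments are finite. The pair $(x,v)$ has a bounded density $U$. For every $p>2$, $U^{1/p}$ is globally Hölder continuous with exponent $1-2/p$.*

We prove this in Appendix A, together with the following energy inequality. Let $q'=q/(q-1)$.

**Lemma 1.** *Let $(x,\eta)$ solve Eq. (3) with $\xi=f+\xi^0$, where $f\in H^1_{\rm loc}$ and $\xi^0$ is continuous. There is a function $\mathcal E(x,v,\eta,f)\ge1$, comparable to $1+v^2+x^q+|\eta|^2+|f|^{q'}$, such that*

$$\dot{\mathcal E}\le-c\mathcal E+C\big(1+|\xi^0|^2+|f|^{q'}+|\dot f|\,\mathcal E^{1/q}\big). \tag{6}$$

### 2.2. The rate function $J(x,v)$

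Consider the oscillator with a constant tilt $F$ and Hamiltonian

$$h=Y^2/2+X^q/q-FX.$$

Apart from the rest point, every level set of $h$ is one closed orbit. Let $\mathcal I(X,Y,F)$ be the action, that is, the area enclosed by the orbit through $(X,Y)$ divided by $2\pi$. This function is continuous, and it is smooth on $\Omega=\{\mathcal I>0\}$.

We label orbits by their action $I$ and by $F$. We write $\nu$ for the angular frequency and an overline for the time average on an orbit. Define

$$G=\frac{\overline X-X}{\nu},\qquad m(I,F)=\overline{G^2}.$$

Differentiating the area gives the first two of the identities

$$\partial_Y\mathcal I=Y/\nu,\qquad \partial_F\mathcal I=G,\qquad \overline{Y^2}=\nu I,\qquad \overline G=0, \tag{7}$$

and the third is $\oint Y\,dX=2\pi I$.

Let $\mathcal D=Y\partial_X-(X^{q-1}-F)\partial_Y$ be the derivative along the orbit, and let $L$ be the maximum of $(q-1)X^{q-2}$ on it. Integration by parts gives

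$$\overline{Y^2}=\overline{(X-\overline X)(X^{q-1}-\overline X^{\,q-1})}\le L\nu^2m,\qquad \overline{(\mathcal DY)^2}=(q-1)\overline{X^{q-2}Y^2}\le L\nu I .$$

Wirtinger's inequality gives $\overline{Y^2}\ge\nu^4m$, so $\nu^2\le L$. Hence

$$I\le L^{3/2}m,\qquad \overline{(\mathcal DY)^2}\le L^{3/2}I. \tag{8}$$

Note that $L$ is bounded when $I$ and $F$ are bounded.

For $u\in L^2((-\infty,0];\mathbb R^{n+1})$, put $F_u(t)=\int_{-\infty}^tK(t-t')\cdot u(t')\,dt'$. Then

$$|F_u|\le s\|u\|,\qquad \dot F_u=\sigma u_0+\dot K*u,\qquad \|F_u\|_{H^1}\le C\|u\|.$$

We define

$$J(X,Y)=\inf\ \frac12\int_{-\infty}^0\big(|u|^2+w^2\big)\,dt. \tag{9}$$

The infimum is over $u,w\in L^2$ and positive, locally absolutely continuous $I(t)$ such that

$$\dot I=-rI+\sigma\sqrt{m(I,F_u)}\;w,\qquad I(-\infty)=0,\qquad I(0)=\mathcal I\big(X,Y,F_u(0)\big). \tag{10}$$

The control $u$ produces the slow tilt, and $w$ is the amplitude of the resonant pumping.

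We often use the *exponential path* $I(t)=I(t_1)e^{r(t-t_1)}$ for $t\le t_1$. Its pumping cost is $\int2r^2I^2/(\sigma^2m)\,dt$. By Eq. (8), this is at most $CI(t_1)$ when $I(t_1)$ and $\|u\|$ are bounded.

**Theorem 2.** *Away from the origin, $J$ is finite, positive, and continuous. It is even in each variable and satisfies $J(RX,R^{q/2}Y)=R^{2q-2}J(X,Y)$ for $R>0$. For all parameter values allowed in section 2.1,*

$$\boxed{\ \lim_{|(x,v)|\to\infty}\frac{\log U(x,v)}{J(x,v)}=-1.\ } \tag{11}$$

We begin the proof with the elementary properties. The exponential path shows that $J$ is finite, and evenness follows from the symmetries of $h$. Multiplying $(X,Y,F)$ by $(R,R^{q/2},R^{q-1})$ multiplies $I$ by $R^{1+q/2}$ and $m$ by $R^{4-q}$. This gives the scaling law.

For positivity, suppose that the costs of a sequence of controls tend to zero. Then $F_u\to0$ uniformly and $I(0)\to i=\mathcal I(X,Y,0)>0$. But $(\dot I+rI)^2\ge4rI\dot I$, so crossing $[i/4,i/2]$ costs a fixed positive amount, a contradiction.

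It remains to prove that

$$R^{2-2q}\log U(x_R,v_R)\to-J(X_0,Y_0) \tag{12}$$

along any sequence with $R\to\infty$ and $(x_R/R,\,v_R/R^{q/2})\to(X_0,Y_0)\ne(0,0)$. Convergence along all such sequences implies that $J$ is continuous. It also implies uniform convergence on the curve $X^q+Y^2=1$, which is Eq. (11). In sections 2.3 and 2.4 we write $J$ for $J(X_0,Y_0)$.

### 2.3. $U(x,v)$ at high energy: the upper bound

Put $x=RX$, $v=R^{q/2}Y$, $\varepsilon=R^{1-q/2}$, and $\mathcal V_R(X)=R^{-q}\mathcal V(RX)$. We shall meet equations of the form

$$\varepsilon\dot X_R=Y_R,\qquad \varepsilon\dot Y_R=-\mathcal V_R'(X_R)+F_R+\varepsilon f_R. \tag{13}$$

**Lemma 2.** *Suppose that, on a bounded time interval, $(X_R,Y_R,F_R)$ stays in a fixed compact subset of $\Omega$, $F_R$ is bounded in $H^1$, and $f_R$ is bounded. Let $I_R=\mathcal I(X_R,Y_R,F_R)$. Then*

$$|I_R(t)-I_R(t')|\le C|t-t'|^{1/2}+o(1). \tag{14}$$

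*Along a subsequence, $(I_R,F_R)\to(I,F)$ uniformly, and the following hold.*

*(a) For continuous $\phi$, $\phi(t,X_R,Y_R,F_R)$ converges weakly-$*$ to $\overline\phi(t,I,F)$.*

*(b) $\dot I$ is the weak $L^2$ limit of $Y_Rf_R/\nu+G\dot F_R$.*

*Proof.* The potential $\mathcal V_R$ converges to $X^q/q$ with all derivatives, locally uniformly. Regular level curves depend smoothly on the Hamiltonian. Hence the action $\mathcal I_R$ of $\mathcal V_R$ is defined on our compact set for large $R$, and converges there to $\mathcal I$ in $C^1$.

The terms of order $1/\varepsilon$ in Eq. (13) conserve $\mathcal I_R$. Its time derivative is therefore $f_R\,\partial_Y\mathcal I_R+\dot F_R\,\partial_F\mathcal I_R$, which is bounded in $L^2$. This gives Eq. (14), the uniform convergence, and, by Eq. (7), statement (b).

For (a), fix $\Theta$ and consider a window $[t,t+\varepsilon\Theta]$. By Gronwall's inequality in the time $t/\varepsilon$, the solution stays within $o(1)$ of a periodic motion with labels $(I(t),F(t))$, uniformly in $t$. The periods are bounded, so the mean of $\phi$ over the window is $\overline\phi+O(1/\Theta)+o(1)$. Let $R\to\infty$ and then $\Theta\to\infty$. ∎

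**Step 1: reduction to a deterministic claim.** Fix $0<\vartheta<\sqrt{2J}$. Choose $C_1$ so that the set $\mathcal A$ of paths with $|\xi^0(t)|\le C_1(1+|t|)$ for all $t\le0$ has probability at least $1/2$ under the law of $\xi$.

Borell's inequality [14] states that, for a centered Gaussian measure, adding the Cameron–Martin ball of radius $\rho$ to a set of measure at least $1/2$ gives a set of measure at least $1-e^{-\rho^2/2}$. Here this ball is $\{F_u:\|u\|\le\rho\}$. Thus, outside an event of probability at most $\exp(-\vartheta^2R^{2q-2}/2)$,

$$\xi=\xi^0+R^{q-1}F_{u_R},\qquad \xi^0\in\mathcal A,\qquad \|u_R\|\le\vartheta. \tag{15}$$

By Eq. (A1) below, the stationary solution almost surely grows at most polynomially as $t\to-\infty$. We claim that, for large $R$, no such solution with a force of the form (15) is within unit distance of $(x_R,v_R)$ at $t=0$.

Suppose that this fails along a subsequence. We may assume that $u_R\to u$ weakly. Then $F_R=F_{u_R}\to F=F_u$ locally uniformly.

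**Step 2: bounds on the solution.** Apply Lemma 1 with $f=R^{q-1}F_R$. The function $\mathcal N=\mathcal E^{1/q'}$ obeys

$$\dot{\mathcal N}\le-c\mathcal N+C(1+|\xi^0|^2+|f|+|\dot f|).$$

Integrating from $-\infty$ gives $\mathcal N(t)\le C(1+t^2+R^{q-1})$. Hence, on any bounded interval and for large $R$, $X_R$ and $Y_R$ are bounded by a constant that does not depend on the interval. Integrating the equation for $\eta$ gives $\eta=O(R)$ there. So Eq. (13) holds with

$$f_R=-rY_R+R^{-q/2}(\xi^0+k\cdot\eta)=-rY_R+o(1).$$

**Step 3: the limiting control.** Let $i=\mathcal I(X_0,Y_0,F(0))$. If $i=0$, replace $u(t)$ by $u(t)+\theta K(-t)$, which changes $F(0)$ by $\theta s^2$. The final action is then positive and tends to zero with $\theta$. The exponential path gives $J\le\|u\|^2/2\le\vartheta^2/2$, a contradiction.

If $i>0$, fix $0<\delta<\min(i,1)$. Let $t_R$ be the last time before $0$ at which $I_R\le\delta$, or $-\infty$ if there is none. Passing to a subsequence, $t_R\to t_1\in[-\infty,0)$, by Eq. (14). Lemma 2 and a diagonal argument give a bounded limit $I\ge\delta$ on $(t_1,0]$ with $I(0)=i$.

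We identify its equation by a weak convergence argument of the kind used in Ref. [15]. Write

$$\dot F_R=\sigma(u_{R,0}-u_0)+\big(\sigma u_0+\dot K*u_R\big).$$

The last bracket converges strongly in $L^2_{\rm loc}$, and $G$ converges weakly-$*$ to zero. Let $\sqrt m\,w$ be a weak limit of $G\,(u_{R,0}-u_0)$, where $m=m(I,F)$. By Lemma 2 and Eq. (7), $\dot I=-rI+\sigma\sqrt m\,w$.

Test the weak limit against $w/\sqrt m$ on a compact interval. Since $G^2$ converges weakly-$*$ to $m$, the Cauchy–Schwarz inequality gives

$$\int_{t_1}^0w^2dt\le\limsup\|u_R-u\|^2\le\vartheta^2-\|u\|^2. \tag{16}$$

If $t_1=-\infty$, then $m$ is bounded along the path, so $\dot I+rI\in L^2$. As $I$ is bounded, this forces $I(-\infty)=0$, contrary to $I\ge\delta$. So $t_1$ is finite, and $I(t_1)=\delta$ by Eq. (14).

Extend $I$ to earlier times by the exponential path. This gives $J\le\vartheta^2/2+C\delta$, a contradiction for small $\delta$. The claim is proved.

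**Step 4: the density.** Let $\Pi_R$ be the stationary probability of the unit disc around $(x_R,v_R)$. We have shown that $\limsup R^{2-2q}\log\Pi_R\le-J$.

Write $U_R=U(x_R,v_R)$. By Theorem 1, $U\ge2^{-p}U_R$ on a concentric disc of radius $c_pU_R^{1/(p-2)}\le1$. Therefore $U_R\le C_p\Pi_R^{1-2/p}$. Letting $p\to\infty$ proves the upper bound in Eq. (12).

### 2.4. $U(x,v)$ at high energy: the lower bound

**Step 1: a path that ends exactly at $(x_R,v_R)$.** Fix $0<\delta<1$. In this section $C$ may depend on $\delta$, except in terms written $C\delta$.

Choose controls in Eq. (9) with cost below $J+\delta$, and a time $t_1<0$ with $I(t_1)<\delta$. We keep $w$ only on $[t_1,0]$. We may take $u$ smooth and supported in $(-T,0]$, with $T>1-t_1$, and $w$ smooth and supported in $(t_1,0)$. Indeed, the solution of Eq. (10) on $[t_1,0]$, integrated backward from its final value, depends continuously on $(u,w)\in L^2$. Put $F=F_u$.

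Since $\overline G=0$, the equation $\mathcal D\psi_1=\sigma G/\sqrt m$ has a smooth solution on $\Omega$. It is obtained by integrating along each orbit from its right turning point. Integration by parts gives

$$\overline{Y\psi_1}=\nu\,\overline{G\,\mathcal D\psi_1}=\nu\sigma\sqrt m.$$

Let $0\le\chi(t)\le1$ be smooth, equal to $1$ for $t\le t_1-1$ and to $0$ for $t\ge t_1$. Set

$$\psi(t,X,Y)=2r\chi(t)Y+w(t)\,\psi_1(X,Y,F(t)).$$

We solve Eq. (13) backward from $(x_R/R,v_R/R^{q/2})$, with $F_R=F$ and $f_R=\psi-rY$. The averaged equation of Lemma 2 is

$$\dot I=(2\chi-1)rI+\sigma\sqrt{m(I,F)}\,w. \tag{17}$$

Its solution is unique and positive. It is the chosen path on $[t_1,0]$, and it is at most $e^{2r}\delta\,e^{r(t-t_1)}$ for $t\le t_1$.

Stop the motion if $I_R$ leaves a compact neighborhood of the range of this solution on $[-T,0]$. Lemma 2 and Eq. (14) show that no stopping occurs for large $R$, and that $I_R\to I$ uniformly on $[-T,0]$.

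In the original variables, the path $x^*=RX_R$ satisfies

$$\ddot x^*+r\dot x^*+\mathcal V'(x^*)=R^{q-1}F+f^*,\qquad f^*=R^{q-1}\varepsilon\psi. \tag{18}$$

For $t\le-T$ we have $F=0$ and $f^*=2r\dot x^*$. The time-reversed motion is then a freely damped oscillator, to which Lemma 1 applies with $n=0$ and no force. Its value of $\mathcal E$ at $-T$ is at most $C\delta R^q$, so

$$\mathcal E(t)\le C\big(1+\delta R^qe^{c(t+T)}\big),\qquad t\le-T. \tag{19}$$

Hence $x^*,\dot x^*,\ddot x^*$ are $O(1)$ at a time $t_0+1<-T$ with $|t_0|=O(\log R)$. On $[t_0,t_0+1]$ we replace $x^*$ by the quintic that matches these three values and starts at a minimum of $\mathcal V$ with zero velocity and acceleration. There we define $f^*$ by the first equation in (18).

Now $f^*\in H^1$ and $f^*(t_0)=0$. So the total force in Eq. (18) equals $F_{u^*}$, where

$$u^*=R^{q-1}u+e_0\,(\dot f^*+f^*/\tau)/\sigma\quad\text{on }[t_0,0],$$

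and $u^*=0$ earlier.

For $t\le-T$, we have $|u^*|^2\le C\mathcal E^{2-2/q}$. By Eq. (19), these times contribute at most $C\delta R^{2q-2}$ to $\|u^*\|^2$ for large $R$.

On $[-T,0]$, we have $R^{1-q}u^*=u+e_0\mathcal D\psi/\sigma+o(1)$. Also $\overline{\mathcal D\psi}=0$, and $\chi$ and $w$ have disjoint supports. By Lemma 2(a), the contribution of this interval to $R^{2-2q}\|u^*\|^2$ tends to

$$\|u\|^2+\|w\|^2+\frac{4r^2}{\sigma^2}\int\chi^2\,\overline{(\mathcal DY)^2}\,dt.$$

The last term is at most $C\delta$, by Eq. (8). Thus, for large $R$,

$$\tfrac12\|u^*\|^2\le(J+C\delta)R^{2q-2},\qquad |x^*|\le CR,\qquad|\dot x^*|\le CR^{q/2}. \tag{20}$$

**Step 2: the probability of following this path.** Take the stationary process, and fix a bounded set $\mathcal K$ with $\mathbb P(Z(t_0)\in\mathcal K)\ge1/2$.

Let $\varphi$ be the quintic on $[t_0,t_0+1]$ that agrees with $x-x^*$ to second order at $t_0$ and vanishes to second order at $t_0+1$. Put $\varphi=0$ afterward, and define

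$$\Delta=x-x^*-\varphi,\qquad \tilde g_0=g_0-K_0*u_0^*,\qquad \tilde\xi=k\cdot y-\sum_{i\ge1}K_i*u_i^*.$$

Subtracting Eq. (18) from Eq. (3) gives

$$\tilde g_0=\ddot\Delta+\ddot\varphi+\Xi,\qquad \Xi=r(\dot\Delta+\dot\varphi)+\mathcal V'(x)-\mathcal V'(x^*)-k\cdot\eta-\tilde\xi.$$

The function $\Xi$ is $C^1$ in time. By Eq. (2),

$$d\ddot\Delta=\sigma\big[dW_0-(u_0^*+\zeta)dt\big],\qquad \sigma\zeta=\varphi^{(3)}+\dot\Xi+\tilde g_0/\tau. \tag{21}$$

Suppose that $Z(t_0)\in\mathcal K$ and $|\tilde\xi|+|\dot{\tilde\xi}|\le R$ on $[t_0,0]$. As long as $|\Delta|,|\dot\Delta|,|\ddot\Delta|\le\varepsilon$, we have

$$|\zeta|\le C_2R^{q-2}. \tag{22}$$

To see this, note that $\eta$ and $\dot\eta$ are $O(R)$, and that $x$ and $x^*$ are $O(1)$ in $C^1$ on the support of $\varphi$. Elsewhere the largest term is $[\mathcal V''(x)-\mathcal V''(x^*)]\dot x^*=O(R^{q-3}\varepsilon R^{q/2})=O(R^{q-2})$.

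Let $\tilde\zeta$ be $\zeta$ clipped to the bound (22), and let $\theta=u^*+e_0\tilde\zeta$. Then

$$\|\theta\|\le\Theta:=\|u^*\|+C_2R^{q-2}|t_0|^{1/2}=\|u^*\|+o(R^{q-1}).$$

By Girsanov's theorem, $B(t)=W(t)-W(t_0)-\int_{t_0}^t\theta\,dt'$ is a Brownian motion, independent of $Z(t_0)$, under a measure $\mathbb Q$ with

$$d\mathbb P/d\mathbb Q=\exp\Big(-\int\theta\cdot dB-\tfrac12\|\theta\|^2\Big).$$

Fix $\kappa>0$ and put $\varrho=\exp(-\kappa R^{2q-2})$. Let $\mathcal S$ be the event on which the two suppositions above Eq. (22) hold and

$$\sigma\sup_{[t_0,0]}|B_0|\le\frac{\varepsilon}{2t_0^2},\qquad \sigma\Big|\int_{t_0}^0B_0\,dt\Big|\le\varrho,\qquad \sigma\Big|\int_{t_0}^0tB_0\,dt\Big|\le\varrho. \tag{23}$$

On $\mathcal S$, we have $\tilde\zeta=\zeta$, and hence $\ddot\Delta=\sigma B_0$, until one of $|\Delta|,|\dot\Delta|,|\ddot\Delta|$ reaches $\varepsilon$. The first condition in (23) keeps all three at most $\varepsilon/2$, so this never happens. The other two conditions then place $(x(0),v(0))$ within $2\varrho$ of $(x_R,v_R)$.

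Under $\mathbb Q$, $\tilde\xi$ has the stationary law of $k\cdot y$. The two suppositions are independent of $B_0$, and their joint probability is at least $1/4$ for large $R$. The Brownian small-ball estimate $\mathbb Q(\sup|B_0|\le\rho)\ge c\exp(-\pi^2|t_0|/8\rho^2)$ shows that the first condition in (23) has probability at least

$$c\exp(-C|t_0|^5/\varepsilon^2)=\exp(-o(R^{2q-2})).$$

Each of the other two has probability at least $c\varrho/|t_0|^{5/2}$.

Šidák's inequality [16] states that, for a centered Gaussian family, adding one condition $|\gamma|\le\rho$ to other conditions of this form multiplies their joint probability by at least the probability of the added condition. Therefore

$$\Lambda:=-\log\mathbb Q(\mathcal S)\le(2\kappa+o(1))R^{2q-2}.$$

The martingale $M=\int\theta\cdot dB$ satisfies $\mathbb E_{\mathbb Q}e^{\lambda M}\le e^{\lambda^2\Theta^2/2}$ for all $\lambda$. By Jensen's inequality, $\mathbb E_{\mathbb Q}[M\mid\mathcal S]\le\Theta\sqrt{2\Lambda}$. A second use of Jensen's inequality, with Eq. (20), gives

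$$-\log\mathbb P(\mathcal S)\le\Big(\sqrt\Lambda+\frac{\Theta}{\sqrt2}\Big)^2\le(J'+o(1))R^{2q-2},\qquad J'=\big(\sqrt{2\kappa}+\sqrt{J+C\delta}\big)^2. \tag{24}$$

**Step 3: the density.** The disc of radius $2\varrho$ around $(x_R,v_R)$ has area less than one for large $R$. It therefore contains a point at which $U\ge\mathbb P(\mathcal S)$. By Theorem 1,

$$U(x_R,v_R)^{1/p}\ge\mathbb P(\mathcal S)^{1/p}-C_p\varrho^{1-2/p}.$$

Choose $p$ with $\kappa(p-2)>J'$, so that the last term is negligible. Then $\liminf R^{2-2q}\log U(x_R,v_R)\ge-J'$. Letting $\kappa,\delta\to0$ proves Eq. (12), and with it Theorem 2. ∎

### 2.5. Comparison with earlier formulas, and $U(x,v)$ in the quartic trap

Take $u=0$ and the exponential path, and let $E=Y^2/2+X^q/q$. At zero tilt,

$$\overline{Y^2}=\frac{2qE}{q+2},\qquad \overline{X^2}=\mu_q(qE)^{2/q},\qquad \mu_q=\frac{\mathrm B(3/q,1/2)}{\mathrm B(1/q,1/2)},$$

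where $\mathrm B$ is the beta function. The cost is $J_E=\Phi(\mathcal I(X,Y,0))$, where

$$\Phi(I)=\frac{2r}{\sigma^2}\int_0^I\frac{I'\,dI'}{m(I',0)},\qquad J_E=\frac{r\tau^2(qE)^{2-2/q}}{\alpha_0(q-1)(q+2)\mu_q}. \tag{25}$$

This is exactly the exponent in the weak-damping density of Ref. [11], Eq. (70). The opposite, quasi-static picture places the particle at the point of force balance, $\xi=X^{q-1}$, and gives the exponent $X^{2q-2}/2s^2$. Neither is the true tail.

**Theorem 3.** *We have $J\le J_E$. For every $r>0$ and $X\ne0$,*

$$J(X,Y)<J_E(X,Y),\qquad J(X,0)<\frac{X^{2q-2}}{2s^2}.$$

*Proof.* The first bound holds because $J_E$ is the cost of one choice of controls. Next take $u(t)=\theta K(-t)$ on $[-1,0]$ and zero earlier, with the exponential path. Since $m$ is even in $F$, the derivative of the cost at $\theta=0$ comes only from the change of the final action. It equals $-\Phi'(I)(X/\nu)\int_0^1|K|^2dt$, which is not zero. So one sign of $\theta$ lowers the cost below $J_E$.

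For the last inequality, take $u(t)=(1-\theta)X^{q-1}K(-t)/s^2$ with small $\theta>0$. The point $(X,0)$ lies within $O(\theta)$ of a nondegenerate minimum of $h$, so the final action is $O(\theta^2)$. With the exponential path, the cost is $(1-\theta)^2X^{2q-2}/2s^2+O(\theta^2)$. ∎

**Theorem 4.** *Let $q=4$. Then*

$$\min_{F\in\mathbb R}\Big\{\frac{F^2}{2s^2}+\frac{\pi r}{2\sigma^2}\,\mathcal I(X,Y,F)^2\Big\}\le J(X,Y)\le J_E=\frac{\Gamma(1/4)^4}{18\pi^2}\,\frac{r\tau^2}{\alpha_0}E^{3/2}. \tag{26}$$

*The two bounds coincide at $X=0$. Hence, for every damping and all couplings,*

$$\log U(0,v)\sim-\frac{\Gamma(1/4)^4}{36\sqrt2\,\pi^2}\,\frac{r\tau^2}{\alpha_0}\,|v|^3,\qquad|v|\to\infty. \tag{27}$$

*For fixed $(X,Y)\ne(0,0)$ and $r\to0$,*

$$J=J_E-\frac{9s^2X^2}{8E^2}J_E^2+O(r^3). \tag{28}$$

*Proof.* We first show that $m\le2/\pi$, with equality at $F=0$. For $q=4$, $m$ is scale invariant. So we may take the turning points to be $c\pm1$, where $c$ now denotes the center of the orbit. Writing $X=c+\rho$ and factorizing the quartic gives

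$$F=c^3+c,\qquad 2Y^2=(1-\rho^2)Q(\rho),\qquad Q(\rho)=1+\rho^2+4c\rho+6c^2.$$

We claim that, for $|\rho|\le1$,

$$Q(\rho)^{-1/2}+Q(-\rho)^{-1/2}\le2(1+\rho^2)^{-1/2}. \tag{29}$$

Write $Q(\pm\rho)/(1+\rho^2)=1+\gamma\pm\gamma_1$, where $\gamma=6c^2/(1+\rho^2)$. Then $\gamma_1^2\le4\gamma/3$. The sum $(1+\gamma+\gamma_1)^{-1/2}+(1+\gamma-\gamma_1)^{-1/2}$ increases with $|\gamma_1|$, so it suffices to take $\gamma_1^2=4\gamma/3$. After squaring, Eq. (29) reduces to

$$\sqrt{1+2\gamma/3+\gamma^2}\le1+\gamma/3+2\gamma^2,$$

which is true for $\gamma\ge0$.

The variance of $X$ is at most $\overline{\rho^2}$. Hence Eq. (29) and Euler's lemniscate identity give

$$4\pi^2m\le\oint dt\oint\rho^2dt\le32\int_0^1\frac{d\rho}{\sqrt{1-\rho^4}}\int_0^1\frac{\rho^2d\rho}{\sqrt{1-\rho^4}}=8\pi,$$

with equality for $c=0$.

It follows that $\Phi(I)=\pi rI^2/2\sigma^2$. For any controls in Eq. (10),

$$\frac12\int w^2dt\ge\frac{\pi}{4\sigma^2}\int(\dot I+rI)^2dt\ge\frac{\pi r}{\sigma^2}\int I\dot I\,dt=\Phi(I(0)).$$

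Also $\|u\|^2\ge F_u(0)^2/s^2$. This proves the lower bound in Eq. (26). The upper bound is Eq. (25) with $\mu_4=8\pi^2/\Gamma(1/4)^4$.

Next, for $c\ge0$ and $0\le\rho\le1$,

$$(c+\rho)^2Q(-\rho)-(c-\rho)^2Q(\rho)=4c\rho(1-\rho^2+4c^2)\ge0.$$

Pairing $\rho$ with $-\rho$ in the time average shows that $\overline X\ge0$ for $F\ge0$. By symmetry, $\overline X\le0$ for $F\le0$. At $X=0$, Eq. (7) gives $\partial_F\mathcal I=\overline X/\nu$, so $\mathcal I(0,Y,F)$ is smallest at $F=0$. The two bounds therefore agree at $X=0$, and Theorem 2 gives Eq. (27).

Finally, let $r\to0$. A minimizer $F_*$ in Eq. (26) satisfies $F_*^2\le2s^2J_E=O(r)$, and the stationarity condition then gives $F_*=O(r)$. Since $\nu I=4E/3$ at zero tilt, we have $\partial_F\Phi(\mathcal I)=-3XJ_E/2E$ at $F=0$. Taylor expansion shows that the minimum equals the right side of Eq. (28).

For a matching upper bound, take $u(t)=F_*K(-t)/s^2$ and the exponential path. Its cost exceeds the minimum by

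$$\frac{2r^2}{\sigma^2}\int I^2\Big(\frac1m-\frac\pi2\Big)dt.$$

Now $m$ depends only on $F/I$, and $1/m-\pi/2\le C|F|/I$. This follows from smoothness when $|F|\le I$, and from Eq. (8) and scaling when $|F|\ge I$. The excess is thus at most $Cr^2\int I|F_u|\,dt=O(r^3)$. ∎

## 3. Moments and four topologies

Let $U_x$ and $U_v$ be the marginal densities, and let $\mu_{i,j}=\langle x^iv^j\rangle$. Put

$$J_x=\min_YJ(1,Y),\qquad J_v=\min_XJ(X,1).$$

By Theorem 2, $J$ is comparable to $(x^q+v^2)^{2-2/q}$. Laplace's method applied to Eq. (11) then gives the tails of the marginals, and a second application gives the high moments. They are listed in Table 1. The correlation coefficient $\rho_{xv}$ vanishes in the steady state, because $\langle v\rangle=\langle xv\rangle=0$.

**Table 1.** Leading behavior in the steady state for large $|x|$, $|v|$, and $j$.

| Quantity | Stable harmonic trap | Trap of degree $q\ge4$ |
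|---|---|---|
| $-\log U_x$ | $x^2/2\mu_{2,0}$ | $J_x\,x^{2q-2}$ |
| $-\log U_v$ | $v^2/2\mu_{0,2}$ | $J_v\lvert v\rvert^{4-4/q}$ |
| $\mu_{2j,0}^{1/2j}$ | $(2j\mu_{2,0}/e)^{1/2}$ | $\Big[\dfrac{j}{e(q-1)J_x}\Big]^{1/(2q-2)}$ |
| $\mu_{0,2j}^{1/2j}$ | $(2j\mu_{0,2}/e)^{1/2}$ | $\Big[\dfrac{qj}{2e(q-1)J_v}\Big]^{q/(4q-4)}$ |

By Theorem 3, $J_x<\min\{J_E(1,0),\,1/2s^2\}$. Large displacements are thus exponentially more likely than either the weak-damping or the quasi-static formula predicts.

The least value of $\|u\|$ for a given $F_u$ is the Cameron–Martin norm of $F_u$, which is determined by the law of $\xi$. So the reservoirs enter $J$ only through the spectrum $S$. In particular, $J$ does not depend on the feedback $b$ or on the lower-order terms of $V$.

For the two-reservoir networks of Refs. [1,2],

$$A=\begin{pmatrix}a&-d_1\\-d_2&a\end{pmatrix},\qquad a>0,\quad a^2>d_1d_2.$$

Table 2 lists the function $N(\omega)$ of Eq. (4) in each case.

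**Table 2.** Reservoir part of the spectrum. Here $D(\omega)=[(a-d)^2+\omega^2][(a+d)^2+\omega^2]$.

| Topology | Couplings | $N(\omega)$ |
|---|---|---|
| All-to-all | $d_1=d_2=d$ | $\dfrac{\alpha_1[(k_1a+k_2d)^2+k_1^2\omega^2]+\alpha_2[(k_2a+k_1d)^2+k_2^2\omega^2]}{D(\omega)}$ |
| Ring | $k_1=d_1=b_2=0,\ d_2=d$ | $\dfrac{k_2^2[\alpha_1d^2+\alpha_2(a^2+\omega^2)]}{(a^2+\omega^2)^2}$ |
| Chain | $k_2=b_2=0,\ d_1=d_2=d$ | $\dfrac{k_1^2[\alpha_1(a^2+\omega^2)+\alpha_2d^2]}{D(\omega)}$ |
| Center | $d_1=d_2=0$ | $\dfrac{\alpha_1k_1^2+\alpha_2k_2^2}{a^2+\omega^2}$ |

In the quartic trap, all four topologies have the same tail (27) on the line $x=0$. Off this line they are distinguished at order $r^2$ by the variance $s^2$ in Eq. (28). This variance depends on $a$ and $d$, and in general differs between the all-to-all and center topologies.

## 4. Conclusion

In conclusion, we have determined the leading exponential behavior of the stationary joint density in every confining polynomial trap of degree at least four. The result holds for any number of reservoirs, all couplings, and all positive values of the damping and the correlation time. Resonant pumping and slow tilting contribute at the same order, so the tails are not given by the weak-damping energy formula. For the quartic trap, that formula is exact at every damping on the line $x=0$ and nowhere else. Equation (28) gives its first correction.

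The function $J$ is characterized by a variational problem in general, and we have a closed form only for $q=4$ and $x=0$. We have not determined the subexponential prefactor of $U$. The cases $r=0$ and $\tau=0$, and higher dimensions, are not covered by our proofs.

## Appendix A: Derivation of Lemma 1 and Theorem 1

**Energy inequality.** Let the positive definite matrix $P$ solve $PA+A^TP=1$. Set

$$\mathcal E=\mathcal E_1+C_0\big(1+|f|^{q'}+\eta\cdot P\eta\big),\qquad \mathcal E_1=\frac{v^2}2+\mathcal V(x)-fx+\frac r2xv.$$

For large $C_0$, Young's inequality gives the comparability stated in Lemma 1. From Eq. (3),

$$\dot{\mathcal E}_1=-\frac r2v^2-\frac r2x\mathcal V'-\frac{r^2}2xv+\frac r2fx-\dot fx+\Big(v+\frac r2x\Big)(\xi^0+k\cdot\eta),$$

$$\frac d{dt}\,\eta\cdot P\eta=-|\eta|^2-2x\,\eta\cdot PAb.$$

We have $x\mathcal V'\ge x^q/2-C$. The product of $v$ and $\eta$ is absorbed by $-rv^2/2$ and $-C_0|\eta|^2$ when $C_0$ is large. The other cross terms not containing $\dot f$ leave only multiples of $x^2$, $|\xi^0|^2$, and $|f|^{q'}$. Since $q>2$, any multiple of $x^2$ is absorbed by $-x^q$, up to a constant. The terms containing $\dot f$ are at most $C|\dot f|(|x|+|f|^{1/(q-1)})\le C|\dot f|\,\mathcal E^{1/q}$. This proves Eq. (6).

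**Existence and moments.** With $f=0$, Eq. (6) excludes explosion and bounds the moments of $Z$ uniformly in time. The process is Feller, so a stationary law exists by the Krylov–Bogoliubov argument. Every stationary solution of Eqs. (1) and (2) gives a stationary $Z$. For any such solution, $e^{-cT}\mathcal E(-T)\to0$ in probability as $T\to\infty$. Hence, almost surely,

$$\mathcal E(t)\le C\int_{-\infty}^te^{-c(t-t')}\big(1+\xi(t')^2\big)dt'. \tag{A1}$$

This gives all moments, and polynomial growth as $t\to-\infty$.

**A shift identity.** Let $Z$ be a solution and put $\tilde x=x+\varphi$, with $\ddot\varphi$ Lipschitz. Let $\tilde\eta$ solve its linear equation with $\tilde x$ in place of $x$. Let $(\tilde y,\tilde g)$ be driven by the same $W_1,\dots,W_n$ as $(y,g)$, and define $\tilde g_0$ by Eq. (3). Then

$$\tilde g_0-g_0=\ddot\varphi+r\dot\varphi+\mathcal V'(x+\varphi)-\mathcal V'(x)-k\cdot(\tilde\eta-\eta+\tilde y-y).$$

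The resulting process $\tilde Z$ solves the system with $W_0$ replaced by $W_0+\int\zeta\,dt$, where

$$\sigma\zeta=\Big(\frac d{dt}+\frac1\tau\Big)(\tilde g_0-g_0). \tag{A2}$$

**Uniqueness.** We use asymptotic coupling [17]. Given any two initial states, choose $\varphi$ vanishing for $t\ge1$, with $\varphi(0),\dot\varphi(0),\ddot\varphi(0)$ such that $\tilde Z$ starts at the second state. Since $A$ is stable, $\tilde Z-Z$ and $\zeta$ decay exponentially.

An adapted drift that is almost surely square integrable gives a law that is absolutely continuous with respect to Wiener measure [18]. So the law of $\tilde Z$ is absolutely continuous with respect to the law of the true solution from the second state.

Now take the two initial states to be typical for two ergodic stationary laws. The time averages of any bounded Lipschitz function along $Z$ and $\tilde Z$ converge to its means under these two laws, and the limits coincide. The two laws are therefore equal. Uniqueness follows from the ergodic decomposition.

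**Regularity.** The following argument is a finite-difference form of a known Malliavin-calculus bound on roots of densities; see Ref. [19].

Let $Z$ be stationary, and let $\mathbf e$ be a coordinate vector of the $(x,v)$ plane. Choose a smooth $\varphi_1$ that vanishes near $t=-1$ and has $(\varphi_1(0),\dot\varphi_1(0))=\mathbf e$. Apply the shift identity on $[-1,0]$ with $\tilde Z(-1)=Z(-1)$ and $\varphi=\theta\varphi_1$, where $|\theta|\le1$. Then

$$|\zeta|\le C|\theta|(1+|x|+|v|)^q.$$

Put $\mathcal L=\exp(-\int\zeta\,dW_0-\frac12\int\zeta^2dt)$. Stop when $\tilde Z$ leaves a large ball. Under the stopped change of measure, $\tilde Z$ solves the original nonexplosive equation, so the probability of stopping tends to zero as the ball grows. Hence $\mathbb E\mathcal L=1$, and under $\mathcal L\,\mathbb P$ the process $\tilde Z$ has the stationary law. In particular, the law of $(x(0),v(0))$ under $\mathcal L\,\mathbb P$ is the stationary law translated by $-\theta\mathbf e$.

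All moments of $x$ and $v$ are bounded under both measures, uniformly in $\theta$. The Burkholder–Davis–Gundy inequality, applied under each measure, gives for $p\ge1$

$$\mathbb E\,|1-\mathcal L^{1/p}|^p\le\mathbb E\big[(1+\mathcal L)|\log\mathcal L|^p\big]\le C_p|\theta|^p. \tag{A3}$$

For $p=1$, this shows that the stationary law of $(x,v)$ is continuous under translations in total variation. It therefore has a density $U$.

The function $\lambda\mapsto|1-\lambda^{1/p}|^p$ is convex. Conditioning Eq. (A3) on $(x(0),v(0))$ and using Jensen's inequality gives

$$\big\|U^{1/p}(\cdot+\theta\mathbf e)-U^{1/p}\big\|_{L^p}\le C_p|\theta|.$$

Thus $U^{1/p}\in W^{1,p}(\mathbb R^2)$ for every $p>1$. For $p>2$, Morrey's inequality gives boundedness and Hölder continuity with exponent $1-2/p$. This completes the proof of Theorem 1. ∎

## References

[1] J. W. Jung, S. K. Seo, and K. Kim, *Joint probability densities of an active particle coupled to two heat reservoirs*, arXiv preprint (September 2024).

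[2] T. J. Doerries, S. A. M. Loos, and S. H. L. Klapp, J. Stat. Mech. (2021) 033202; arXiv:2010.12806.

[3] S. A. M. Loos and S. H. L. Klapp, New J. Phys. 22, 123051 (2020); arXiv:2008.00894.

[4] D. Martin et al., Phys. Rev. E 103, 032607 (2021); arXiv:2008.12972.

[5] Y. Fily, J. Chem. Phys. 150, 174906 (2019); arXiv:1812.05698.

[6] E. Woillez, Y. Kafri, and V. Lecomte, J. Stat. Mech. (2020) 063204; arXiv:1912.04010.

[7] B. Meerson and P. V. Sasorov, arXiv:2407.08461.

[8] A. Crisanti and M. Paoluzzi, arXiv:2609.07496.

[9] T. J. Newman, A. J. Bray, and A. J. McKane, J. Stat. Phys. 59, 357 (1990).

[10] J. Shao, T. Grafke, and R. S. MacKay, Phys. Rev. E 114, 024210 (2026).

[11] K. Mallick and P. Marcq, J. Stat. Phys. 119, 1 (2005); arXiv:cond-mat/0410580.

[12] K. Mallick, arXiv:0904.2981.

[13] B. Carmeli and A. Nitzan, Phys. Rev. Lett. 49, 423 (1982).

[14] C. Borell, Invent. Math. 30, 207 (1975).

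[15] P. Dupuis and K. Spiliopoulos, Stochastic Process. Appl. 122, 1947 (2012).

[16] Z. Šidák, J. Am. Stat. Assoc. 62, 626 (1967).

[17] M. Hairer, J. C. Mattingly, and M. Scheutzow, Probab. Theory Relat. Fields 149, 223 (2011).

[18] R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I*, 2nd ed. (Springer, 2001), Chapter 7.

[19] V. Bally and L. Caramellino, Stochastic Process. Appl. 121, 1332 (2011).
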